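\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hankel forms with two convex weights]{Hankel bilinear forms on Fock and Bergman spaces with two convex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
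We study Hankel forms on $F^p_\phi\times F^q_\psi$, where $\phi$ and $\psi$ are unrelated convex weights on a convex domain of $\C^n$. For $1<p,q<2n/(n-1)$, all bounded forms have a symbol if and only if the local unit balls of the two weights are nested, and the forms are then described by two conditions of Carleson type. We also determine the pairs of weights for which Nehari's theorem holds, provided that $1/p+1/q\ge1$ or $\max(p,q)<4n/(n-1)$. The latter set of exponents is optimal in every dimension $n\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper describes the bounded Hankel forms on a product of two spaces of holomorphic functions whose weights are convex but otherwise unrelated.

Let $\Omega\subset\C^n$ be a convex domain, possibly $\C^n$. A \emph{weight} is a convex function $\phi:\Omega\to\R$ which is not affine on any complex line contained in $\Omega$. We put $\phi=+\infty$ off $\Omega$. For $0<p\le\infty$, the space $F^p_\phi$ consists of the holomorphic $f$ on $\Omega$ with $\|f\|_{F^p_\phi}=\|fe^{-\phi}\|_{L^p}<\infty$. The local unit balls of $\phi$ at $z$ are
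\[
M_z=\{v:\phi(z+v)+\phi(z-v)-2\phi(z)<1\},\qquad B_z=\bigcap_{|\lambda|=1}\lambda M_z .
\]
Their gauges are denoted by $|\cdot|_z$ and $\|\cdot\|_z$. The set $B_z$ is bounded, and $V(z)$ is its volume. We write $B^\phi_z$, $V_\phi$, etc.\ when the weight has to be named. A \emph{tiling} for $\phi$ is a Borel partition $\{P_j\}$ of $\Omega$ with $a_j+c_nB_{a_j}\subset P_j\subset a_j+\frac14B_{a_j}$, where $c_n>0$ is a small constant.

Fix two weights $\phi,\psi$ and tilings $\{P_j\}$, $\{P'_k\}$ for them, with centres $a_j$, $a'_k$. Put
\[
\Phi=\phi+\psi,\qquad \frac1r=\frac1p+\frac1q>0.
\]
The weak product $X=F^p_\phi\odot F^q_\psi$ is the Banach space of the functions $h=\sum f_ig_i$ with $\sum\|f_i\|_{F^p_\phi}\|g_i\|_{F^q_\psi}<\infty$, normed by the infimum of these sums. A \emph{bounded Hankel form} is a form $\Lambda(f,g)=\cL(fg)$ with $\cL\in X^*$; then $\|\Lambda\|=\|\cL\|$. A measurable function $b$ is a \emph{symbol} of $\Lambda$ if
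\[
\Lambda(f,g)=\Lambda_b(f,g):=\int_\Omega fg\,b\,e^{-\Phi}\qquad(f\in F^p_\phi,\ g\in F^q_\psi),
\]
with absolutely convergent integrals.

Cascante, F\`abrega and Pascuas \cite[Theorem 1.1]{CFP}, extending \cite{JPR}, considered $\Omega=\C^n$, $q=p'$ and
\begin{equation}\label{eq:FS}
\phi=\tfrac\alpha2|z|^{2\ell}-\rho\log(1+|z|),\qquad
\psi=\tfrac\beta2|z|^{2\ell'}-\eta\log(1+|z|),
\end{equation}
with $\alpha,\beta>0$, $\rho,\eta\in\R$ and $\ell=\ell'\ge1$. These functions are convex up to bounded terms. They proved that every bounded Hankel form has a bounded symbol; the entire symbol in their statement is obtained from it by a Bergman projection. For general weights a symbol need not exist at all. Our first result says when it does, and what its size is.

\begin{thm}\label{thm:A}
Let $1<p,q<2n/(n-1)$ and $t=\max(1,r)$. Every bounded Hankel form on $F^p_\phi\times F^q_\psi$ has a symbol if and only if there are a constant $C$ and a Borel partition $\Omega=\Omega_1\cup\Omega_2$ such that
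\begin{equation}\label{eq:nested}
B^\phi_z\subset CB^\psi_z\quad(z\in\Omega_1),\qquad B^\psi_z\subset CB^\phi_z\quad(z\in\Omega_2).
\end{equation}
If so, the bounded Hankel forms are exactly the forms $\Lambda_b$ for which
\[
\|b\|_*=\Bigl\|\bigl(|P'_k|^{-\frac1q}\|b\|_{L^{p'}(P'_k\cap\Omega_1)}\bigr)_k\Bigr\|_{\ell^{t'}}
+\Bigl\|\bigl(|P_j|^{-\frac1p}\|b\|_{L^{q'}(P_j\cap\Omega_2)}\bigr)_j\Bigr\|_{\ell^{t'}}
\]
is finite, and $\|\Lambda\|\simeq\inf\{\|b\|_*:\Lambda_b=\Lambda\}$.
\end{thm}

The case $p=q=2$ is covered in every dimension. For $n=1$ condition \eqref{eq:nested} always holds and all $1<p,q<\infty$ are allowed. On $\C^2$ it fails for $\phi=|z_1|^4+|z_2|^2$, $\psi=|z_1|^2+|z_2|^4$.

Next we ask when the conclusion of \cite{CFP} persists in its original form. We say that \emph{Nehari's theorem holds} if the bounded Hankel forms are exactly the $\Lambda_b$ with $b\in L^{r'}$ (for $r\ge1$), or with $bV_\Phi^{1-1/r}\in L^\infty$ (for $r<1$).

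\begin{thm}\label{thm:B}
Let $0<p,q\le\infty$ and $r<\infty$.
\begin{enumerate}
\item Suppose that $r\le1$ or $\max(p,q)<4n/(n-1)$. Nehari's theorem holds if and only if
\begin{equation}\label{eq:comp}
V_\phi^{1/p}\,V_\psi^{1/q}\le C\,V_\Phi^{1/r}\quad\text{on }\Omega
\end{equation}
for some $C$. Then $\|\Lambda\|$ is comparable to the least norm of a symbol, and $F^p_\phi\odot F^q_\psi=F^r_{\Phi}$ if $r\ge1$.
\item If $n\ge2$, then for all the remaining exponents Nehari's theorem fails for $\phi=\psi=|\Im z|$ on $\C^n$, although \eqref{eq:comp} holds.
\end{enumerate}
\end{thm}

The constants in both theorems depend only on $n,p,q$ and $C$. For finite $p,q$, \eqref{eq:comp} means that $B_z^\phi$ and $B^\psi_z$ are comparable. The choice $\phi=\psi=0$ gives the weak factorization of the Bergman spaces of any bounded convex domain; we do not claim that the range is optimal for this subclass. Nor do we know the optimal range in Theorem \ref{thm:A}. For Fock--Sobolev spaces the restrictions involving $n$ disappear.

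\begin{cor}\label{cor:FS}
Let $\phi,\psi$ be given by \eqref{eq:FS}, with $\ell\ge\ell'\ge1$. The description in Theorem \ref{thm:A} holds, with $\Omega_1=\C^n$, for all $1<p,q<\infty$. For $q=p'$ it requires that the means of $|b|^{p'}$ over the balls $\{|w-z|<(1+|z|)^{1-\ell'}\}$ be bounded. If $\ell=\ell'$, Nehari's theorem holds for all $0<p,q\le\infty$ with $r<\infty$.
\end{cor}

As in \cite{CFP}, the proofs start from a reproducing kernel which is a sum of products. The Bergman kernel is not explicit here, so we construct another kernel by averaging the formulas of Berndtsson and Andersson \cite{BA}. Put
\[
J(z,\zeta)=\phi(z)+\phi(\zeta)-2\phi\bigl(\tfrac{z+\zeta}2\bigr),\qquad
\varrho(z,\zeta)=2+J(z,\zeta)+\|z-\zeta\|_\zeta .
\]
A \emph{$\phi$-molecule at $a$} is a holomorphic $G$ with $|G|\le C_Ne^{\phi}\varrho(\cdot,a)^{-N}$ for all $N$, where $C_N$ depends only on $n$ and $N$. It satisfies $\|G\|_{F^p_\phi}\lesssim V(a)^{1/p}$.

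\begin{thm}\label{thm:K}
For any two weights there are $\phi$-molecules $G_{j,m}$ at $a_j$, $\psi$-molecules $H_{k,m}$ at $a'_k$, and functions $c_m$ with $\sum_m\|c_m\|_\infty\lesssim1$, such that the kernel
\[
\cK(z,\zeta)=\frac{e^{-\Phi(\zeta)}}{V_\Phi(\zeta)}\sum_{m=1}^\infty c_m(\zeta)\,G_{j,m}(z)H_{k,m}(z)\qquad(\zeta\in P_j\cap P'_k)
\]
satisfies $h(z)=\int\cK(z,\zeta)h(\zeta)\,d\zeta$ whenever $h$ is holomorphic and
\begin{equation}\label{eq:conv}
|h|\,e^{-\Phi}\varrho_\Phi(z,\cdot)^{-N}/V_\Phi\in L^1(\Omega)\quad\text{for some }N.
\end{equation}
\end{thm}

Sums of molecules are controlled by the following estimate, which takes most of the work.

\begin{thm}\label{thm:T}
If $1\le s<2n/(n-1)$ and $N\ge N(n,s)$, then for every weight $\phi$ the operator
\[
T_\phi f(z)=\int_\Omega\varrho(z,\zeta)^{-N}f(\zeta)\,\frac{d\zeta}{V(\zeta)}
\]
has norm at most $C(n,s)$ on $L^s(\Omega)$.
\end{thm}

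The closest later work known to us is \cite{CF}, on small Hankel operators for the weights $\frac\alpha2|z|^{2\ell}$ with a Muckenhoupt-type factor. Such factors need not be log-concave, and we do not recover that result. Weak factorization on symmetric domains goes back to \cite{CR}, and two radial doubling weights on the disc are treated in \cite{DRWW}. We borrow the use of random signs for $r>1$ from Pau and Zhao \cite{PZ}. Berndtsson--Andersson kernels are applied in \cite{LWZ} to big Hankel operators, for convex weights whose Hessian has comparable eigenvalues. The sets $M_z$ are versions of Macbeath regions, which appear in \cite{BP} for Hankel operators on Paley--Wiener spaces. The model for our critical exponents, and for the example in Theorem \ref{thm:B}(2), is the tube over the light cone \cite{BB,BBGR}.

Section \ref{sec:pre} collects facts on convex functions. Theorems \ref{thm:T} and \ref{thm:K} are proved in Sections \ref{sec:T} and \ref{sec:K}, and the results on Hankel forms in Sections \ref{sec:A} and \ref{sec:B}.

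The constants $c,C$ and those implied by $\lesssim$ and $\simeq$ depend only on the dimension, the exponents, and the constants in \eqref{eq:nested} or \eqref{eq:comp} when these are assumed. For symmetric convex sets, $M\simeq M'$ means $cM\subset M'\subset CM$. The polar of $M$ is $M^\circ$, the Euclidean unit ball is $\B$, and $\E$ denotes expectation. John's theorem is used freely.

\section{The geometry of a convex weight}\label{sec:pre}

The statements of this section about $M_z$, $J$ and $D$ hold in any finite-dimensional real space. Inclusions between the sets $M_z$ pass to the sets $B_z$. Subtracting an affine function from $\phi$ changes neither $M_z$ nor $J$.

\subsection{Comparison of the local balls}

\begin{lem}\label{lem:M}
Let $A\ge1$ and $J(z,w)\le A$. Then $J\le6A$ for any two points of the convex hull of $(z+M_z)\cup(w+M_w)$, and for $0\le t\le1$
\[
(1-t)M_z+tM_w\subset6A\,M_{z+t(w-z)},\qquad M_z\subset12A(1+|z-w|_w)M_w .
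\]
Moreover, $|z-w|_w\le\frac12$ implies $M_z\simeq M_w$.
\end{lem}

\begin{proof}
Subtract a supporting affine function at $(z+w)/2$. Then $\phi\ge0$ and $\phi(z)+\phi(w)\le A$, so $\phi<3A$ on the hull. This bounds $J$, and shows that $v\in6AM_y$ whenever $y\pm v$ lie in the hull. The first inclusion follows. For the second, let $u=1+|z-w|_w$. Then $w'=w-(z-w)/u\in w+M_w$ and $w=(z+uw')/(1+u)$, so $w+M_z/(1+u)$ lies in the hull.

If $|z-w|_w\le\frac12$, subtract instead a supporting function at $w$. Then $0\le\phi<1$ on $w+M_w$, whence $J(z,w)\le1$ and $\frac14M_w\subset M_z\subset18M_w$.
\end{proof}

In particular, for $z'\in z+\frac12B_z$ and $\zeta'\in\zeta+\frac12B_\zeta$,
\begin{equation}\label{eq:stable}
\varrho(z',\zeta')\lesssim\varrho(z,\zeta)^2,\qquad V(z)\lesssim\varrho(z,\zeta)^{4n}V(\zeta).
\end{equation}
The last assertion of the lemma has the usual consequences. A maximal disjoint family of sets $a_j+c_nB_{a_j}$ yields a tiling. For any tiling the sets $P_j^*=a_j+\frac12B_{a_j}$ are locally finite and have bounded overlap. There is a partition of unity $0\le\chi_j\in C_c^\infty(P^*_j)$ whose derivatives of each order at $z$ are uniformly bounded with respect to $\|\cdot\|_z$. Since $\phi$ is affine up to a bounded error on $P_j^*$, subharmonicity gives
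\begin{equation}\label{eq:mean}
V(a_j)^{1/p}\sup_{P_j}|f|e^{-\phi}\lesssim\|fe^{-\phi}\|_{L^p(P_j^*)}\qquad(f\text{ holomorphic}).
\end{equation}

\begin{lem}\label{lem:seg}
Let $A\ge2$, $J(z,\zeta)\le A$ and $|z-\zeta|_\zeta\le A$. Parametrize $[z,\zeta]$ by $z(\sigma)=z+t(\zeta-z)$, where $2^\sigma=1+t(1+|z-\zeta|_z)$. If $\sigma\le\sigma'$, $w=z(\sigma)$ and $w'=z(\sigma')$, then
\begin{gather*}
J(w,w')\le6A,\qquad|w-w'|_{w'}\le6A^2,\qquad\|w-w'\|_{w'}\le6A\|z-\zeta\|_\zeta,\\
A^{-C}2^{\sigma'-\sigma}\le1+|w-w'|_w\le A^C2^{\sigma'-\sigma},\qquad
A^{-C}M_w\subset M_{w'}\subset A^C2^{\sigma'-\sigma}M_w .
\end{gather*}
\end{lem}

\begin{proof}
Lemma \ref{lem:M} gives the first line, because $t'M_\zeta\subset6AM_{w'}$. With $v=\zeta-z$, it also gives
\[
cA^{-1}2^{-\sigma}|v|_z\le|v|_w\le6A\min(|v|_z,A/t)\le CA^2\,2^{-\sigma}(1+|v|_z).
\]
Since $1+(t'-t)2^{-\sigma}(1+|v|_z)=2^{\sigma'-\sigma}$, the bounds for $1+|w-w'|_w$ follow. The inclusions come from Lemma \ref{lem:M} again.
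\end{proof}

\subsection{Slopes and peak functions}
Write $\xi\cdot z=\sum\xi_iz_i$ and $\langle\xi,z\rangle=\Re\xi\cdot z$. Let $\phi^*$ be the Legendre transform of $\phi$, and put
\[
D(z,\xi)=\phi(z)+\phi^*(\xi)-\langle\xi,z\rangle\ge0,\qquad\Sigma_A(z)=\{\xi:D(z,\xi)\le A\}.
\]
The sets $\Sigma_A(z)$ are convex and compact. We have $J(z,w)\le D(z,\xi)+D(w,\xi)$, with equality if $\xi$ is a subgradient at the midpoint. Let $z^*$ be the centroid of $\Sigma_1(z)$ in its affine hull.

\begin{lem}\label{lem:slope}
For $A\ge1$ we have $\Sigma_A(z)\subset\Sigma_{3A}(w)$ if $w\in z+M_z$, and $\Sigma_A(z)-\Sigma_A(z)\subset CAM_z^\circ$. There is a constant $0<c_0<1$ such that $z^*+2c_0M_z^\circ\subset\Sigma_1(z)$. If $\xi\in E_z:=z^*+c_0M_z^\circ$, then
\begin{equation}\label{eq:D}
|x-z|_z\lesssim1+D(x,\xi)\qquad(x\in\Omega).
\end{equation}
\end{lem}

\begin{proof}
If $\xi\in\Sigma_A(z)$, then $0\le D(\cdot,\xi)\le2A+1$ on $z+M_z$. This gives the first two claims, since $D(\cdot,\xi)-D(\cdot,\xi')$ is affine with slope $\xi'-\xi$.

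For the third, normalize so that $z=0$ and $\phi\ge\phi(0)=0$; then $0\in\Sigma_1(0)$. If $|v|_0=1$, then $\phi(v)\ge\frac12$, after changing the sign of $v$ if necessary. Thus $tv\mapsto t/2-1$ is an affine minorant of $\phi$ on $\R v$. A Hahn--Banach extension gives $\xi\in\Sigma_1(0)$ with $\langle\xi,v\rangle=\frac12$. Hence $\frac12M_0^\circ\subset\Sigma_1-\Sigma_1$, and $\Sigma_1-\Sigma_1\subset C(\Sigma_1-z^*)$ because $z^*$ is the centroid.

Finally, for $\eta\in c_0M_z^\circ$ the inequalities $D(x,\xi+\eta)\ge0$ and $D(z,\xi+\eta)\le1$ give $\langle\eta,x-z\rangle\le D(x,\xi)+1$.
\end{proof}

For $a\in\Omega$ choose a real linear map $L_a$, possibly singular, with $L_a\B\subset c_0M_a^\circ\subset CL_a\B$. Let $\xi_a=a^*+L_a\mathbf t$, where the random vector $\mathbf t$ has a fixed density in $C_c^\infty(\B)$. Since $\sup_{\eta\in M_a^\circ}|\eta\cdot w|=\|w\|_a$, integration by parts in $\mathbf t$ gives
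\begin{equation}\label{eq:PW}
\bigl|\E[e^{\xi_a\cdot w}\mathcal P(\mathbf t)]\bigr|\le C_N(1+\|w\|_a)^{-N}\sup_{\mathbf t\in\B}|e^{\xi_a\cdot w}|
\end{equation}
for polynomials $\mathcal P$ with bounded degree and coefficients. Also
\begin{equation}\label{eq:exp}
|e^{\xi\cdot(z-\zeta)}|\lesssim e^{\phi(z)-\phi(\zeta)-J(z,\zeta)}\qquad(\xi\in\Sigma_3(\zeta)).
\end{equation}
Therefore $U_a(z)=e^{\phi(a)}\E e^{\xi_a\cdot(z-a)}$ is a molecule at $a$. It satisfies $U_a(a)=e^{\phi(a)}$, and $|U_a|\gtrsim e^\phi$ on $a+B_a$ because $|L_a\mathbf t\cdot(z-a)|\le1$ there.

\section{Proof of Theorem \ref{thm:T}}\label{sec:T}

We first prove an $L^2$ estimate for a convex function of real variables. We then transfer it to the pairs $(z,\zeta)$ between which each axis of $M$ is either of about the size of $B$ or much longer. Finally we show that every pair is joined by a chain made mostly of such steps.

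In this section $2\le K\le R$, logarithms are in base $2$, and $a\lessapprox b$ means $a\le(K\log R)^Cb$.

\subsection{An estimate in real variables}
For a bounded open convex set $S$ and $x\in S$, let $\cM(x,S)=(S-x)\cap(x-S)$ and $S(R)=\{x:S-S\subset R\cM(x,S)\}$. The next lemma uses successive fibres, in the manner of Knothe \cite{Kn}.

\begin{lem}\label{lem:body}
Let $S\subset\R^l\times\R^d$, with $d\in\{1,2\}$. Let $\tau(x)$ be the circumradius of the projection of $\cM(x,S)$ on $\R^d$. For $i\le l$, let $\lambda_i(x)$ be the length of the projection of $\{y\in S:y_{>i}=x_{>i}\}$ on the $i$-th axis. Then
\[
\int_{S(R)}\frac{dx}{\tau^d\,\lambda_1\cdots\lambda_l}\lesssim(\log R)^{l+1}.
\]
\end{lem}

\begin{proof}
Let $l=0$. For $d=1$, $\tau$ is the distance to the endpoints and the claim is clear. For $d=2$ let $h_S$ be the support function of $S$ and
\[
F(x)=|(S-x)^\circ|=\tfrac12\int_{|\theta|=1}(h_S(\theta)-\langle\theta,x\rangle)^{-2}d\theta .
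\]
This function is smooth, strictly convex and tends to $\infty$ at $\partial S$. If $v$ is the unit tangent and $\kappa$ the curvature of its level curve at $x$, then
\[
\kappa|\nabla F|=\nabla^2F(v,v)=12\int_{(S-x)^\circ}\langle\xi,v\rangle^2d\xi
\gtrsim F\max_{(S-x)^\circ}\langle\xi,v\rangle^2\ge F\tau^{-2}.
\]
On $S(R)$ we have $F\le R^2|(S-S)^\circ|\le R^2\min F$. Each level curve has total curvature $2\pi$, so the coarea formula gives $\int_{S(R)}\tau^{-2}\lesssim\log R$.

For $l\ge1$ write $x=(t,y)$, $t\in\R$, and let $S'$ be the projection of $S$ on the $y$-space, with its function $\tau'$. Fix $y_0\in S'$, and put $N=\cM(y_0,S')$ and $U=y_0+\frac14N$. The $\lambda_i$ are positive concave functions of $y$, hence comparable to constants on $y_0+\frac12N$. Let $\delta(x)$ be the largest $\delta\le1$ such that the projection of $\cM(x,S)$ contains $\delta N$. Then $\tau(x)\ge\delta(x)\tau'(y_0)$, and $\delta\ge1/R$ on $S(R)$.

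Let $y\in U$, $v\in N$ and $0<\sigma\le\frac14$. The vector $\sigma v$ lies in the projection of $\cM((t,y),S)$ exactly when $t$ is the mean of two points of the fibres over $y\pm\sigma v$. The other points of the fibre over $y$ have measure
\[
\lambda_1(y)-\tfrac12\bigl(\lambda_1(y+\sigma v)+\lambda_1(y-\sigma v)\bigr).
\]
The integral of this over $U$ is $\lesssim\sigma^2\lambda_1(y_0)|U|$, because on the lines parallel to $v$ the derivative $\partial_v\lambda_1$ is monotone, and it is $O(\lambda_1(y_0))$ in $y_0+\frac12N$. Apply this to boundedly many $v$ whose convex hull contains $cN$. We get $|\{x:y\in U,\ \delta(x)<\sigma\}|\lesssim\sigma^2\lambda_1(y_0)|U|$, and so
\[
\int_{S(R)\cap\{y\in U\}}\frac{dx}{\tau^d\lambda_1\cdots\lambda_l}
\lesssim\frac{|U|\log R}{(\tau'^{\,d}\lambda_2\cdots\lambda_l)(y_0)} .
\]
The set $S(R)$ projects into $S'(R)$, and $\frac34N\subset\cM(y,S')\subset\frac54N$ for $y\in U$. Integration over $y_0\in S'(2R)$ against $dy_0/|U|$ therefore reduces the claim to the case $l-1$.
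\end{proof}

Split the real coordinates as $x=(x',u,x'')$, with $x'\in\R^l$ and $u\in\R^d$, $d\in\{1,2\}$. For a symmetric convex set $M$, let $\Pi M$ be the projection of $M\cap\{x''=0\}$ on the $u$-space.

\begin{prop}\label{prop:real}
Let a convex function on a convex domain of $\R^m$ have bounded sets $M_x$. For $\mu>0$ let $\cR$ be the set of pairs $(x,y)$ such that
\[
J(x,y)\le K,\qquad|x-y|_y\le K,\qquad|x-y|_x\le R,
\]
and the inradius of $\Pi M_y$ is at least $\mu$ times the circumradius of $\Pi M_x$. The kernel $1_{\cR}(x,y)/|M_y|$ has norm $\lessapprox\mu^{-d/2}$ on $L^2$.
\end{prop}

\begin{proof}
We first replace $y$ by a slope. If $\xi\in E_y\cap E_{y'}$, then $J(y,y')\le2$, and \eqref{eq:D} and Lemma \ref{lem:M} give $y'\in y+CM_y$ and $M_y\simeq M_{y'}$. Thus $\int_{\{y:\xi\in E_y\}}dy/|M_y|\lesssim1$. As $|E_y||M_y|\simeq1$, Schwarz's inequality shows that $f\mapsto\int_{\{y:\xi\in E_y\}}f\,dy$ is bounded on $L^2$. Our operator is dominated by this one followed by the operator with kernel $1_{\cR^*}(x,\xi)$, where
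\[
\cR^*=\{(x,\xi):(x,y)\in\cR\text{ and }\xi\in E_y\text{ for some }y\}.
\]

Take such $x,y,\xi$. Comparison with a subgradient at $(x+y)/2$, by Lemma \ref{lem:slope}, shows that $D(x,\cdot)\le H:=CK^2$ on $\Sigma_1(y)$. Let $S_\xi$ and $S^*_x$ be the interiors of $\{D(\cdot,\xi)<2H\}$ and $\{D(x,\cdot)<2H\}$. Since $M_y\subset CKRM_x$, Lemma \ref{lem:slope} gives
\begin{equation}\label{eq:sand}
cM_x\subset S_\xi-x\subset R^CM_x,\qquad cM_y^\circ\subset S^*_x-\xi\subset R^CM_y^\circ .
\end{equation}
Clearly $\cM(x,S_\xi)\subset CHM_x$. The second differences of $D(x,\cdot)$ and $D(y,\cdot)$ agree, so $\xi\pm\eta\in S_x^*$ implies $\xi\pm\eta\in\Sigma_{4H+2}(y)$. Hence $\cM(\xi,S^*_x)\subset CHM_y^\circ$. Let $\tau$ be the circumradius of $\Pi\cM(x,S_\xi)$, and let $\tau_*$ be that of $\Pi^*\cM(\xi,S^*_x)$, where $\Pi^*$ means section by $\{\xi'=0\}$ followed by projection on the middle coordinates. Since $\Pi^*(M^\circ)=(\Pi M)^\circ$, we have $\tau\tau_*\lessapprox1/\mu$.

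For $i\le l$ put $D_i(t)=\inf_{w\in\R^{i-1}}D((w,t,x_{>i}),\xi)$ and $I_i=\{t:D_i(t)\le\inf D_i+H\}$. Then $x_i\in I_i$, and by convexity $|I_i|$ is comparable to the length $\lambda_i(x)$ for the set $S_\xi$. Up to an additive constant, $D_i(t)=F(t)-\xi_it$, where $F$ depends only on $\xi_{<i}$ and $x_{>i}$. Thus $P=\prod_{i\le l}|I_i|$ depends only on $(x,\xi')$. We claim that
\begin{equation}\label{eq:ab}
\int\tau^{-d}P^{-1}\,dx'du\lessapprox1\quad(x'',\xi\text{ fixed}),\qquad
\int P\,d\xi'\lessapprox1\quad(x\text{ fixed}),
\end{equation}
where the integrals extend over the values which occur in $\cR^*$.

The first bound is Lemma \ref{lem:body} for a slice of $S_\xi$. For the second, fix $x$ and $\xi_{<i}$, and suppose $\lambda<|I_i|\le2\lambda$. For one of the signs $x_i\pm\lambda/2\in I_i$, so
\[
|F(x_i\pm\lambda/2)-F(x_i)\mp\xi_i\lambda/2|\le H .
\]
This confines $\xi_i$ to a set of measure $8H/\lambda$. By \eqref{eq:sand} only $O(\log R)$ dyadic values of $\lambda$ occur. Thus $\int|I_i|\,d\xi_i\lessapprox1$, and we integrate in $\xi_l,\dots,\xi_1$ in this order.

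Now exchange the roles of $x$ and $\xi$ and reverse the order of the coordinates; recall that $\xi$ determines $M_y$ up to constants. We obtain a function $P_*(x'',\xi)$ with the properties dual to \eqref{eq:ab}. On $\cR^*$ put $w=\tau^{-d}P_*/P$ and $w_*=\tau_*^{-d}P/P_*$. Then
\[
\int w\,dx\lessapprox1,\qquad\int w_*\,d\xi\lessapprox1,\qquad\mu^{d/2}\lessapprox\sqrt{ww_*},
\]
and Schwarz's inequality ends the proof.
\end{proof}

\subsection{Good steps}
Call two ellipsoids, with arbitrary centres, \emph{$R$-close} if each lies in the concentric $R$-dilate of the other.

\begin{lem}\label{lem:part}
There are $C$ countable Borel partitions of the set of ellipsoids of $\R^m$ such that any two $R$-close ellipsoids share a class in one of them, and any two in the same class are $R^C$-close.
\end{lem}

\begin{proof}
In $\R^k$, two points at distance less than $a$ share a cube in one of the $2^k$ grids of side $2a$ shifted by $\{0,a\}^k$. An ellipsoid is determined by its projection $\mathcal E'$ on $\R^{m-1}$, the length $\tau$ of its longest vertical chord, and the affine function $f$ giving the midpoints of the vertical chords. Reducing one ellipsoid to $\B$, we see that two of them are $R^{O(1)}$-close exactly when their projections are, $|\log(\tau/\tilde\tau)|=O(\log R)$, and $\sup_{\mathcal E'}|f-\tilde f|\le R^{O(1)}\tau$. Partition first according to $\mathcal E'$, by induction, and then according to $\log\tau$, by shifted grids. In each class so obtained fix one pair $(\mathcal E'_0,\tau_0)$, and partition according to $f$ by shifted grids adapted to the norm $\sup_{\mathcal E'_0}|f|/\tau_0$.
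\end{proof}

We return to the weight $\phi$. For $1\le j\le2n$ let
\[
\kappa_j(z)=\min_{\dim_\R E=j}\ \max_{0\ne v\in E}\ |v|_z/\|v\|_z .
\]
Call $z$ \emph{good} if no $\kappa_j(z)$ lies in $[R^{-C_1},K^{-1}]$, where $C_1=C_1(n)$ is chosen below. Let $\cB$ be the set of pairs with $\varrho(z,\zeta)\le K$ and $|z-\zeta|_z\le KR$. Let $\cG\subset\cB$ consist of those for which $1+|z-\zeta|_z\ge R/K$ and all points of $[z,\zeta]$ are good. Denote by $T_\cB$ and $T_\cG$ the operators with kernels $1_\cB/V(\zeta)$ and $1_\cG/V(\zeta)$. By Lemma \ref{lem:M}, $T_\cB$ has norm at most $R^C$ on $L^1$ and $L^\infty$, and so on $L^s$.

\begin{prop}\label{prop:good}
Let $2\le s<2n/(n-1)$ and $\delta=\frac ns-\frac{n-1}2>0$. Then $\|T_\cG\|_{L^s\to L^s}\lessapprox R^{-\delta}$.
\end{prop}

\begin{proof}
\emph{Step 1: localization.} Attach to $z$ the John ellipsoid of $(z+B_z)\times\widetilde M_z$, where $\widetilde M_z=M_z\cap R^{C_1}B_z$. By Lemma \ref{lem:seg}, the ellipsoids of the points of $[z,\zeta]$, for $(z,\zeta)\in\cB$, are $R^C$-close, with $C$ independent of $C_1$. By Lemma \ref{lem:part}, $T_\cG$ is dominated by $C$ block diagonal operators. So it suffices to bound $1_UT_\cG1_U$ for one class $U$.

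Let $\widehat U$ be the union of the segments $[z,\zeta]$ with $(z,\zeta)\in\cG\cap U^2$, and assume $0\in\widehat U$. For $y\in\widehat U$ we have $\|y\|_0\le R^{C_0}$, and $B_y,\widetilde M_y$ agree with $B_0,\widetilde M_0$ up to factors $R^{C_0}$, where $C_0$ is independent of $C_1$. We take $C_1$ much larger than $C_0$.

\emph{Step 2: removal of the long axes.} Let $k$ be the number of $j$ with $\kappa_j(0)<R^{-C_1}$. Take a real $k$-dimensional space $E$ on which $|v|_0\le R^{-C_1}\|v\|_0$. It contains no complex line, and
\begin{equation}\label{eq:long}
|v|_y\le R^{C_0-C_1}\|v\|_0\qquad(v\in E,\ y\in\widehat U).
\end{equation}
Since $y$ is good, $\kappa_k(y)<R^{-C_1}$. Exchanging $0$ and $y$, we see that $\kappa_{k+1}(y)>1/K$.

Let $W$ be the orthogonal complement of $E$ for a Euclidean norm comparable to $\|\cdot\|_0$, and let $\pi$ be the projection onto $W$ along $E$. By \eqref{eq:long}, $|v-\pi v|_y\le\|v\|_y/(2K)$ for every $v$, and $|y'-\pi y'|_y\le\frac12$ for $y,y'\in\widehat U$. Hence $|\pi v|_y\le2\|v\|_y$. Conversely, if $0\ne w\in W$, then $E+\R w$ contains a $v$ with $\pi v=w$ and $|v|_y>\|v\|_y/K$, so $|w|_y\ge\|v\|_y/(2K)$. Also $M_{\pi y}\simeq M_y$. The local balls $N_x=M_x\cap W$ of $\phi|_W$ therefore satisfy
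\begin{equation}\label{eq:round}
c\,\pi B_y\subset N_{\pi y}\subset CK\,\pi B_y\qquad(y\in\widehat U).
\end{equation}

Let $\cG'=\{(\pi z,\pi\zeta):(z,\zeta)\in\cG\cap U^2\}$. Its pairs satisfy
\[
J(x,y)+|x-y|_y\lesssim K,\qquad R/K\lesssim1+|x-y|_x\lesssim KR .
\]
Between $x+E$ and $y+E$, the kernel of $1_UT_\cG1_U$ is dominated by a convolution kernel with integral at most $K^C|B_y\cap E|/|B_y|\lessapprox1/|N_y|$. By Minkowski's inequality it suffices to bound on $L^s(W)$ the operator $T'$ with kernel $1_{\cG'}(x,y)/|N_y|$.

\emph{Step 3: triangular frames.} Choose complex coordinates with $E=\R^k\times\{0\}$. Use $\Im z_1,\dots,\Im z_k,z_{k+1},\dots,z_n$ as $n$ blocks of coordinates on $W$. Their real dimensions are $d_j=1$ for $j\le k$ and $d_j=2$ for $j>k$. Let $\Pi_j$ be the operation $\Pi$ for the $j$-th block, and let $\tau_j(x)$ be the circumradius of $\Pi_jN_x$. Since $B_y$ is balanced, $\Pi_j\pi B_y$ is an interval or a disc. So by \eqref{eq:round} the inradius of $\Pi_jN_x$ is $\gtrsim\tau_j(x)/K$ for $x\in\pi\widehat U$. Triangularizing the John ellipsoid of $N_x$, we find a block upper triangular matrix $A_x$, with diagonal blocks $\tau_j(x)I$, such that $A_x\B$ and $N_x$ agree up to factors $K^C$.

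Given $(x,y)\in\cG'$, take points $x=x_0,\dots,x_m=y$ on the segment, equally spaced by at most $1$ in the parameter of Lemma \ref{lem:seg}, with $m\lesssim\log R$. Define
\[
G(x,y)=\max_{0=i_0\le\dots\le i_n=m}\ \prod_{j=1}^n\Bigl(\frac{\tau_j(x_{i_j})}{\tau_j(x_{i_{j-1}})}\Bigr)^{d_j}.
\]
Each quotient lies in $[K^{-C},R^C]$. The matrices $Y_i=A_{x_{i-1}}^{-1}A_{x_i}$ and their inverses have norm at most $K^C$. A block in the $j$-th row of $A_x^{-1}A_y=Y_1\cdots Y_m$ is a sum over at most $(m+1)^n$ nondecreasing sequences of indices starting at $j$. Each term has fewer than $n$ off-diagonal factors, and its diagonal factors telescope. As $d_j$ is nondecreasing, the block is $\lessapprox G^{1/d_j}$. Since $y-x\in CKN_y$,
\begin{equation}\label{eq:box}
|(A_x^{-1}(y-x))_j|\lessapprox G(x,y)^{1/d_j}\qquad(1\le j\le n).
\end{equation}
In particular $R\lessapprox G\le R^C$.

\emph{Step 4: interpolation.} For dyadic $\Gamma$ let $T'_\Gamma$ be the part of $T'$ where $\Gamma\le G<2\Gamma$. Let $T_{j,\mu}$ be the operator of Proposition \ref{prop:real} for $\phi|_W$ and the $j$-th block, with $K^C,R^C$ in place of $K,R$. Put
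\[
S_\Gamma=\sum T_{1,\mu_1}\cdots T_{n,\mu_n},
\]
the sum being over dyadic $\mu_j\in[R^{-C},R^C]$ with $\prod\mu_j^{d_j}\ge K^{-C}\Gamma$. Then $\|S_\Gamma\|_{2\to2}\lessapprox\Gamma^{-1/2}$. If $(x,y)$ contributes to $T'_\Gamma$ and $\tilde x\in x+\frac12N_x$, the kernel of $S_\Gamma$ at $(\tilde x,y)$ is $\gtrsim1/|N_y|$. To see this, take the indices $i_j$ which realize $G$, restrict the intermediate variables to $x_{i_j}+\frac12N_{x_{i_j}}$, and use Lemmas \ref{lem:M} and \ref{lem:seg}. Hence $\|T'_\Gamma\|_{2\to2}\lessapprox\Gamma^{-1/2}$.

For fixed $x$, \eqref{eq:box} confines $y$ to a set $Z$ with $|Z|\lessapprox\Gamma^n|N_x|$. Therefore
\[
|N_x|^{1/2}\,T'_\Gamma1(x)\lesssim\|S_\Gamma1_Z\|_2\lessapprox\Gamma^{(n-1)/2}|N_x|^{1/2},
\]
that is, $\|T'_\Gamma\|_{\infty\to\infty}\lessapprox\Gamma^{(n-1)/2}$. Interpolation gives $\|T'_\Gamma\|_{s\to s}\lessapprox\Gamma^{-\delta}$, and we sum over $\Gamma$.
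\end{proof}

\subsection{End of the proof}
Let $T_A$ have kernel $1_{\{\varrho\le A\}}/V(\zeta)$, where $A\ge2$. It suffices to prove $\|T_A\|_{s\to s}\le A^{C}$. This is clear for $s=1$, so we may assume $s\ge2$.

Fix a small $\e=\e(n,s)$. Let $L_1=C_\e\log A$ with $C_\e$ large, and $L_{i+1}=12C_1L_i/\e$ for $i<i_*=\lceil16n/\e^2\rceil$. The windows $(\e L_i/4,\,3C_1L_i)$ are disjoint. To $L=L_i$ we associate $R=2^L$ and $K=R^\e$. Then $K$ exceeds $\log R$ and any prescribed power of $A$.

Let $\varrho(z,\zeta)\le A$, and let $z(\sigma)$, $0\le\sigma\le\sigma_*$, be as in Lemma \ref{lem:seg}. By that lemma the functions $r_j(\sigma)=-\log\kappa_j(z(\sigma))$ satisfy $r_j(\sigma')\le r_j(\sigma)+|\sigma-\sigma'|+C\log A$. For one of the values $L$, the set of $\sigma$ at which some $r_j$ lies in the window of $L$ has measure at most $2n\sigma_*/i_*$. Cut $[0,\sigma_*]$ into $\nu\ge0$ intervals of length $L$ and a shorter remainder. Call one of the $\nu$ intervals \emph{bad} if some $r_j$ takes a value in $[\e L/2,2C_1L]$ on it. In that case $r_j$ stays in the window on a subinterval of length $\e L/8$. So at most $\e(\nu+1)$ intervals are bad.

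Move each of the $\nu$ cut points $w$ arbitrarily within $w+A^{-C}B_w$. By Lemmas \ref{lem:M} and \ref{lem:seg}, consecutive points of the resulting chain from $z$ to $\zeta$ form a pair of $\cB$. For an interval of length $L$ which is not bad, they form a pair of $\cG$. Indeed, each point of the new segment lies in $y+\frac12B_y$ for a point $y$ of the old one, so the $\kappa_j$ change by bounded factors. The admissible positions of each cut point have measure at least $1/K$ for $dw/V(w)$. Hence, as kernels,
\[
T_A\le\sum_L\sum_{\nu\ge0}K^\nu\sum T_1\cdots T_\nu T_\cB,
\]
where each $T_i$ is $T_\cG$ or $T_\cB$, and the latter occurs at most $\e(\nu+1)$ times among them. By Proposition \ref{prop:good}, the terms with given $L$ and $\nu$ have total norm at most $R^C(2R^{C\e-\delta})^\nu$, with $C$ independent of $\e$. For small $\e$ the sum over $\nu$ is at most $2R^C$. Since $R\le A^{C(n,s)}$, the theorem follows.\qed

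\section{Proof of Theorem \ref{thm:K}}\label{sec:K}

We use the formula of \cite{BA}, in the form given in \cite{An}. Let $Q:\Omega\to\C^n$ be smooth, $\mathfrak q=\frac1{2\pi i}\sum Q_id\zeta_i$ and $\mathfrak b=\frac1{2\pi i}\partial_\zeta\log|\zeta-z|^2$. If $h$ is holomorphic and $\chi\in C_c^\infty(\Omega)$ equals $1$ near $z$, then
\begin{equation}\label{eq:BA}
\begin{split}
h(z)={}&\frac1{\pi^n}\int\chi h\,e^{Q\cdot(z-\zeta)}\det\frac{\partial Q}{\partial\bar\zeta}\,d\zeta\\
&-\sum_{i=1}^n\int h\,e^{Q\cdot(z-\zeta)}\,\bar\partial\chi\wedge\mathfrak b\wedge(\bar\partial\mathfrak b)^{i-1}\wedge\frac{(\bar\partial\mathfrak q)^{n-i}}{(n-i)!}.
\end{split}
\end{equation}
Put $Q^\phi=\sum_j\chi_j\xi_{a_j}$, define $Q^\psi$ in the same way, and take all the random vectors independent. With $Q=Q^\phi+Q^\psi$, define
\[
\cK(z,\zeta)=\pi^{-n}\,\E\bigl[e^{Q(\zeta)\cdot(z-\zeta)}\det(\partial Q/\partial\bar\zeta)\bigr].
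\]

Let $A_j$ be complex linear with $A_j\B\simeq B^\phi_{a_j}$, and let $\zeta\in P_j^*$. By Lemma \ref{lem:slope}, the vectors $\xi_{a_i}$ which occur at $\zeta$ lie in $\Sigma_3(\zeta)$, and so do $Q^\phi(\zeta)$ and $a_j^*$. Hence $A_j^T(Q^\phi-a_j^*)$ is bounded, together with its derivatives in the variable $w=A_j^{-1}(\zeta-a_j)$. For each minor $\Delta$ of $A_j^T(\partial Q^\phi/\partial\bar\zeta)\overline{A_j}$, including the empty one, set
\[
G_\Delta(z,\zeta)=e^{\phi(a_j)+a_j^*\cdot(\zeta-a_j)}\,\E\bigl[e^{Q^\phi(\zeta)\cdot(z-\zeta)}\Delta\bigr].
\]
The first factor has modulus $\simeq e^{\phi(\zeta)}$. Some $\chi_i(\zeta)$ is at least $c$. Applying \eqref{eq:PW} to the corresponding variable, and then \eqref{eq:exp} and \eqref{eq:stable}, we see that $G_\Delta(\cdot,\zeta)$ is a molecule at $a_j$. So are its derivatives in $w$, since differentiation only inserts polynomials in the random vectors with coefficients $O(\varrho_\phi(z,\zeta)^C)$. Multiply by a cutoff in $w$ and expand in a Fourier series. On $P_j$ this writes $G_\Delta$ as a series of fixed molecules at $a_j$, indexed by $m\in\mathbb Z^{2n}$, with coefficients bounded by $(1+|m|)^{-2n-1}$. The same holds for $\psi$ on $P'_k$.

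We have $B^\Phi_\zeta\subset B^\phi_\zeta\cap B^\psi_\zeta\subset2B^\Phi_\zeta$. Compute the determinant in a frame adapted to $B^\Phi_\zeta$. The Laplace and Cauchy--Binet expansions show that $V_\Phi\det(\partial Q/\partial\bar\zeta)$ is a combination of products $\Delta\Delta'$ of minors for $\phi$ and for $\psi$, with bounded nonrandom coefficients. By independence, $\cK$ has the stated form.

Now take expectations in \eqref{eq:BA}, and let $\chi$ run through the partial sums of the partition of unity for $\Phi$. Then $\bar\partial\chi$ is bounded with respect to $\|\cdot\|^\Phi_\zeta$, and its support leaves every compact set. For $\zeta$ away from $z$, Lemma \ref{lem:M} gives $\operatorname{diam}B^\Phi_\zeta\le C_z\varrho_\Phi(z,\zeta)|\zeta-z|$. So $\mathfrak b$ and $\bar\partial\mathfrak b$ are bounded by $C_z\varrho_\Phi^2$ in the same norm. Since $\varrho_\Phi\simeq\varrho_\phi+\varrho_\psi$, the preceding estimates bound the expectation of the last sum in \eqref{eq:BA} by
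\[
C_{z,N}\int_{\operatorname{supp}d\chi}|h|\,e^{-\Phi}\varrho_\Phi(z,\zeta)^{-N}\frac{d\zeta}{V_\Phi(\zeta)} .
\]
By \eqref{eq:conv} this tends to $0$, and the first term tends to $\int\cK(z,\zeta)h(\zeta)\,d\zeta$.\qed

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

From now on $\e_k$ and $\e_{jk}$ are independent random signs, and $\cK u=\int\cK(\cdot,\zeta)u(\zeta)\,d\zeta$.

\subsection{Proof of the sufficient condition}
Assume \eqref{eq:nested}, and let $Y$ be the space of measurable functions with finite norm
\[
\|u\|_Y=\Bigl\|\bigl(|P'_k|^{\frac1q}\|ue^{-\Phi}\|_{L^p(P'_k\cap\Omega_1)}\bigr)\Bigr\|_{\ell^t}
+\Bigl\|\bigl(|P_j|^{\frac1p}\|ue^{-\Phi}\|_{L^q(P_j\cap\Omega_2)}\bigr)\Bigr\|_{\ell^t}.
\]
Its dual, for the pairing $\int ube^{-\Phi}$, is $\{b:\|b\|_*<\infty\}$. By \eqref{eq:mean} and H\"older's inequality, $X$ embeds in $Y$. By the Hahn--Banach theorem, it suffices to show that $\|h\|_X\lesssim\|h\|_Y$ for holomorphic $h\in Y$.

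Let $u\in Y$ have compact support and vanish off $\Omega_1$. On $\Omega_1$ we have $V_\Phi\simeq V_\phi$. By Theorem \ref{thm:K} and \eqref{eq:stable},
\[
\cK u=\sum_m\sum_kf_{k,m}H_{k,m},\qquad|f_{k,m}|\lesssim\|c_m\|_\infty\,e^\phi\,T_\phi(1_{P'_k}|u|e^{-\Phi}),
\]
with $f_{k,m}$ holomorphic. Let $\lambda_k=|P'_k|^{1/q}\|ue^{-\Phi}\|_{L^p(P'_k)}$, and omit the $k$ with $\lambda_k=0$. Put $\mu_k=|P'_k|^{-1/q}\lambda_k^{r/q}$ and $\mu=\sum\mu_k1_{P'_k}$. Then
\[
\sum_kf_{k,m}H_{k,m}=\E\Bigl(\sum_k\e_kf_{k,m}/\mu_k\Bigr)\Bigl(\sum_k\e_k\mu_kH_{k,m}\Bigr),
\]
and the last factor is $O(e^\psi T_\psi\mu)$. Theorem \ref{thm:T} gives
\[
\|\cK u\|_X\lesssim\|ue^{-\Phi}/\mu\|_{L^p}\|\mu\|_{L^q}=\|\lambda\|_{\ell^r}.
\]
If $r<1$, we apply this to each $u1_{P'_k}$ and add. In both cases $\|\cK u\|_X\lesssim\|u\|_Y$. The same holds on $\Omega_2$ by symmetry.

It remains to check \eqref{eq:conv} for $h\in Y$ and almost every $z$. Then $\cK(h1_Z)$ converges to $h$ in $X$ as the compact set $Z$ exhausts $\Omega$. On $\Omega_1$ we have $he^{-\Phi}V_\psi^{1/q}\in L^p$, because $t\le p$, and $V_\psi^{-1}\le C_z\varrho_\psi(z,\cdot)^{4n}$ by \eqref{eq:stable}. So \eqref{eq:conv} follows there from the boundedness of $T_\phi$ on $L^p$. The set $\Omega_2$ is treated in the same way.

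\subsection{Proof of the necessary condition}
Let $[b]$ be the supremum of $\int|fgb|e^{-\Phi}$ over the unit balls of $F^p_\phi$ and $F^q_\psi$. By uniform boundedness it is finite for every symbol, and it makes the symbols a Banach space. If every bounded form has a symbol, the open mapping theorem gives $C_*$ such that
\begin{equation}\label{eq:open}
|\cL(h)|\le C_*\|\cL\|\sup_{[b]\le1}\int|hb|e^{-\Phi}\qquad(\cL\in X^*,\ h\in X).
\end{equation}

Suppose that \eqref{eq:nested} fails, and fix an integer $m$. For any $\gamma>0$ there are a point, which we take as the origin, and vectors $v,w$ with
\[
\|w\|_0^\phi=\|v\|_0^\psi=1,\qquad\|w\|_0^\psi\le\gamma,\qquad\|v\|_0^\phi\le\gamma .
\]
Multiplying by exponentials, we may assume that $\phi$ and $\psi$ are minimal at $0$. Define $w_1=0$ and $w_{j+1}=w_j+w/(2\|w\|^\phi_{w_j})$ for $j<m$. Define $v_1,\dots,v_m$ in the same way from $v$ and $\psi$. By Lemma \ref{lem:M}, consecutive balls $B^\phi_{w_j}$ are comparable, and the sets $w_j+cB^\phi_{w_j}$ are disjoint. The same holds for the $v_k$. If $\gamma$ is small, then $\|v_k\|^\phi_{w_j}\le m^{-4}$ and $\|w_j\|^\psi_{v_k}\le m^{-4}$ for all $j,k$.

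Put $\alpha_j=(e^{-\phi}V_\phi^{1/p})(w_j)$ and $\beta_k=(e^{-\psi}V_\psi^{1/q})(v_k)$. Let $\|f\|_{F^p_\phi}\le1$. By subharmonicity $\sum_j|\alpha_jf(w_j)|^p\lesssim1$. Take subgradients $\eta_j$ of $\phi$ at $w_j$, with $\eta_1=0$. Lemma \ref{lem:slope}, applied to consecutive points, gives $|\eta_j\cdot v_k|\lesssim m^{-3}$. Since $z\mapsto\alpha_jf(w_j+z)e^{-\eta_j\cdot z}$ is bounded on $\frac12B_{w_j}^\phi$, we get
\[
\alpha_jf(w_j+v_k)=\alpha_jf(w_j)+O(m^{-3}).
\]
The same holds for $g\in F^q_\psi$ at $v_k$. Hence the functional
\[
\cL_\e(h)=\sum_{j,k}\e_{jk}\,\alpha_j\beta_k\,h(w_j+v_k)
\]
has norm at most a constant times the norm of $(\e_{jk})$ as a form on $\ell^p\times\ell^q$. For all exponents in $[1,\infty]$ the latter is at most $m^{2-1/p-1/q}$, and for $p=q=2$ its mean is $O(m^{1/2})$. Interpolation gives $\E\|\cL_\e\|\lesssim m^{2-1/r-\theta}$ for some $\theta>0$.

Let $G_j=V_\phi(w_j)^{-1/p}U^\phi_{w_j}$, $H_k=V_\psi(v_k)^{-1/q}U^\psi_{v_k}$ and $h_\e=\sum\e_{jk}G_jH_k$. Then $\E\cL_\e(h_\e)=m^2+O(1)$. Put $\lambda_i=\sup_{P_i}e^{-\phi}\sum_j|G_j|$. By \eqref{eq:stable} and Theorem \ref{thm:T}, $\|\sum\lambda_i1_{P_i}\|_{L^p}\lesssim m^{1/p}$. For the same reasons $f=\sum\pm\lambda_iU^\phi_{a_i}$ has norm $\lesssim m^{1/p}$ for any signs. The mean of $|f|$ over the signs is $\gtrsim\sum_j|G_j|$ at every point. Arguing likewise for $\psi$, we obtain $\int|h_\e b|e^{-\Phi}\lesssim m^{1/r}[b]$. Now \eqref{eq:open} gives $m^2\lesssim1+C_*m^{2-\theta}$, which is false for large $m$.\qed

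\section{Proof of Theorem \ref{thm:B} and Corollary \ref{cor:FS}}\label{sec:B}

\subsection{Proof of Theorem \ref{thm:B}(1)}
Now let $\|u\|_Y=\|ue^{-\Phi}\|_{L^r}$ if $r\ge1$, and $\|u\|_Y=\int|u|e^{-\Phi}V_\Phi^{1/r-1}$ if $r<1$. By \eqref{eq:mean}, $F^r_\Phi$ embeds in $Y$, and hence so does $X$. By the Hahn--Banach and open mapping theorems, Nehari's theorem holds if and only if the norms of $X$ and $Y$ are equivalent on $X$.

If they are, take $h=U_a^\phi U_a^\psi$, which is a $\Phi$-molecule at $a$. By \eqref{eq:mean},
\[
V_\phi(a)^{1/p}V_\psi(a)^{1/q}\lesssim\|h\|_X\le C\|h\|_{F^r_\Phi}\le C'V_\Phi(a)^{1/r}.
\]

Conversely, assume \eqref{eq:comp}. As in Section \ref{sec:A}, it suffices to prove $\|\cK u\|_X\lesssim\|u\|_Y$ for compactly supported $u$, and \eqref{eq:conv} for $h\in Y$ and almost every $z$. If $r\le1$, the first follows from $\|\cK(\cdot,\zeta)\|_X\lesssim(e^{-\Phi}V_\phi^{1/p}V_\psi^{1/q}/V_\Phi)(\zeta)$, and the second from \eqref{eq:stable}.

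Let $r>1$ and $\max(p,q)<4n/(n-1)$. Then $r<2n/(n-1)$, so Theorem \ref{thm:T} gives \eqref{eq:conv}. Since $B^\Phi\subset B^\phi\cap B^\psi$, condition \eqref{eq:comp} forces $B^\phi\simeq B^\psi\simeq B^\Phi$. So each tile meets boundedly many tiles of the other tiling. We have $\cK u=\sum_m\|c_m\|_\infty h_m$, where
\[
h_m=\sum_{P_j\cap P'_k\ne\emptyset}\lambda_{jk}G_{j,m}H_{k,m},\qquad\sum|\lambda_{jk}|^r|P_j|\lesssim\|u\|_Y^r,
\]
with coefficients depending on $m$. Write $\lambda_{jk}=\alpha_{jk}\beta_{jk}$ with $|\alpha_{jk}|^p=|\beta_{jk}|^q=|\lambda_{jk}|^r$. Then $h_m=\E(fg)$, where $f=\sum\e_{jk}\alpha_{jk}G_{j,m}$ and $g=\sum\e_{jk}\beta_{jk}H_{k,m}$. By Khinchin's inequality,
\[
\E\|f\|^p_{F^p_\phi}\lesssim\int\Bigl(\sum|\alpha_{jk}|^2\varrho_\phi(z,a_j)^{-N}\Bigr)^{p/2}dz\lesssim\sum|\alpha_{jk}|^p|P_j| .
\]
The last step is subadditivity if $p\le2$, and Theorem \ref{thm:T} with $s=p/2$ otherwise. The same estimate holds for $g$, and H\"older's inequality gives $\|h_m\|_X\lesssim\|u\|_Y$.\qed

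\subsection{Proof of Theorem \ref{thm:B}(2)}
Let $z=x+iy$, $\phi=\psi=|y|$ and $q_n=4n/(n-1)$. We may assume $1<r<\infty$, $p\le q$ and $q\ge q_n$. For large $R$ let $Z=\{|x|\le R\le|y|\le2R\}$, and let $\|\cdot\|_{s,Z}$ be the $L^s$ norm for normalized measure on $Z$. Fix an entire $\chi$ with $|\chi(z)|\le C_N(1+|z|)^{-N}e^{|y|}$ for all $N$, and $|\chi|\ge\frac12$ for $|z|\le3$.

We claim that, for $\|g\|_{F^q_\phi}\le1$ and uniformly in $g$,
\begin{equation}\label{eq:gain}
\|ge^{-\phi}\|_{2,Z}\lesssim R^{-\frac nq-\frac{n-1}4}\qquad\text{and}\qquad\|ge^{-\phi}\|_{2,Z}=o(R^{-2n/q}).
\end{equation}
By \eqref{eq:mean}, $|g|\lesssim e^{|y|}$. So by the Paley--Wiener theorem $g_R=g\chi(\cdot/R)$ has spectrum in $\{|\xi|\le1+1/R\}$. For $1\le a\le R$ let $I(a)$ be the integral of $|g_R|^2e^{-2|y|}$ over $\{a\le|y|\le2a\}$. Plancherel's theorem and integration over spheres give
\begin{gather*}
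I(a)\simeq a^{\frac{n+1}2}\int|\widehat{g_R}(\xi)|^2\int_1^2\omega_\xi(au)\,du\,d\xi,\\
\omega_\xi(t)=\Bigl(\frac t{1+t|\xi|}\Bigr)^{\frac{n-1}2}e^{-2t(1-|\xi|)}.
\end{gather*}
Treating $|\xi|\le\frac12$ and $|\xi|>\frac12$ separately, we see that $\omega_\xi(t')\lesssim\omega_\xi(t)$ for $1\le t\le t'\le2R$. Thus $I(R)\lesssim(R/a)^{(n+1)/2}I(a)$. H\"older's inequality for $I(a)$ then yields
\[
\|ge^{-\phi}\|_{2,Z}\lesssim R^{-2n/q}(a/R)^{\frac{n-1}4-\frac nq}\,\|ge^{-\phi}\|_{L^q(a\le|y|\le2a)} .
\]
The choice $a=1$ gives the first bound in \eqref{eq:gain}, which implies the second if $q>q_n$. If $q=q_n$, choose a dyadic $a$ for which the last norm is $\lesssim(\log R)^{-1/q}$.

Since $p'<q$, H\"older's inequality and \eqref{eq:gain} give $\|ge^{-\phi}\|_{p',Z}=o(R^{-2n/q})$. If $r\ge q_n$, then \eqref{eq:gain} also applies with $p$ in place of $q$. So, for $\|h\|_X\le1$,
\begin{equation}\label{eq:small}
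\|he^{-\Phi}\|_{1,Z}=\begin{cases}o(R^{-2n/r}),&r<q_n,\\O(R^{-\frac nr-\frac{n-1}2}),&r\ge q_n.\end{cases}
\end{equation}

Let $\theta$ run over a maximal $R^{-1/2}$-separated subset of the unit sphere of $\R^n$. Put $u_\theta=\chi(z/R)e^{i(1-1/R)\theta\cdot z}$ and $h=\sum\e_\theta u_\theta^2\in X$. As $|y|+\theta\cdot y=\frac{|y|}2\bigl|\theta+\frac y{|y|}\bigr|^2$, the function $S=e^{-\Phi}(\sum|u_\theta|^4)^{1/2}$ satisfies $S\gtrsim1$ on $Z$ and
\[
S(z)\le C_N\Bigl(1+\frac{|z|}R\Bigr)^{-N}\Bigl(1+\frac R{1+|y|}\Bigr)^{\frac{n-1}4}.
\]
By Khinchin's inequality $\E\|he^{-\Phi}\|_{1,Z}\gtrsim1$. On the other hand, $\E\|h\|_{F^r_\Phi}$ is $O(R^{2n/r})$ if $r<q_n$, and $O(R^{\frac nr+\frac{n-1}4}\log R)$ otherwise. If the norms of $X$ and $F^r_\Phi$ were equivalent on $X$, this would contradict \eqref{eq:small} as $R\to\infty$.\qed

\subsection{Proof of Corollary \ref{cor:FS}}
After a modification on a compact set, the function $\phi$ in \eqref{eq:FS} is radial and convex, with real Hessian comparable to $(1+|z|)^{2\ell-2}I$. Thus $B^\phi_z$ is comparable to the ball of radius $(1+|z|)^{1-\ell}$, and likewise for $\psi$. This gives \eqref{eq:nested} with $\Omega_1=\C^n$, and \eqref{eq:comp} if $\ell=\ell'$.

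If $\varrho(z,\zeta)\le A$, then $|z-\zeta|\le CA$, so the radii at $z$ and $\zeta$ agree up to a power of $A$. Hence, for large $N$, the operators $T_\phi$, $T_\psi$ and $T_\Phi$ are bounded on $L^s$ for all $1\le s\le\infty$. The restrictions on the exponents were used only for this boundedness. If $r>1$ and, say, $q=\infty$, we take $|\beta_{jk}|=1$ in the proof of Theorem \ref{thm:B}(1) and use $|g|\lesssim e^\psi T_\psi1$.\qed

\begin{rem}
In \cite{CFP} the Hankel condition is imposed only on a class of test functions containing the polynomials. For the weights \eqref{eq:FS} and $p,q\ge1$ this gives the same forms. Indeed, suppose that $|\cL(fg)|\le\|f\|\|g\|$ for polynomials, and let $\sigma_m$ be the Fej\'er means of the homogeneous expansion. The functional $\cL\circ\sigma_m$ is an average of rotations of $\cL$ and is continuous for locally uniform convergence. It therefore has norm at most $1$ on $X$. Letting $m\to\infty$ gives $|\cL(h)|\le\|h\|_X$ for polynomials $h$, so $\cL$ extends to $X$.
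\end{rem}

\end{document}
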